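\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{booktabs}
\usepackage[margin=0.9in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cW}{\mathcal W}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}

\title[Mass-critical NLS in four dimensions]{Unconditional Uniqueness of Radial Solutions of the Defocusing Mass-Critical Schr\"odinger Equation in Four Dimensions}
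\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every radial distributional solution of
$iu_t+\Delta u=|u|u$ in $\mathbb R^4$ with bounded mass is the global
Strichartz solution with the same datum. Neither continuity in $L^2$ nor a mass
inequality is assumed. Radial symmetry can be replaced by the scale-invariant
condition
\[
 u\in L^\infty_tL^2_rL^q_\omega\qquad\text{for some }q>2,
\]
so the equation is unconditionally well posed for $L^2$ data with arbitrarily
small positive angular regularity. Unconditional uniqueness of radial
mass-critical solutions was proved in dimensions $d\ge5$ by Tao
{\it [Anal. PDE 2 (2009), 61--81]}, who left $d=4$ open. In this dimension the
answer depends on the sign, since the focusing equation has singular standing
waves of finite mass.

The proof carries Kato's inequality over to the Schr\"odinger equation. The
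Schr\"odinger and heat potentials of an integrable source both fail
logarithmically to be square integrable. We show that their difference is
controlled in $L^2$ by the size of the source and by the mass that it radiates.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The mass-critical Schr\"odinger equation $iu_t+\Delta u=\pm|u|^{4/d}u$ in $\R^d$
is meaningful in distributions for every function of bounded mass precisely
when $d\ge4$. This paper is about the borderline dimension and the defocusing
sign,
\begin{equation}\label{eq:main}
 iu_t+\Delta u=|u|u,\qquad (t,x)\in I\times\R^4 .
\end{equation}
The space $L^2(\R^4)$ is critical for \eqref{eq:main} in two ways: its norm is
invariant under scaling, and the nonlinearity maps it only into $L^1$.
Cazenave and Weissler \cite{CW} constructed local solutions for all $L^2$ data
and proved that they are unique in $C_tL^2_x\cap L^3_{t,x}$. These solutions are
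global, by the work of Tao, Visan and Zhang \cite{TVZ} for radial data and of
Dodson \cite{Dodson} in general.

Whether an auxiliary space such as $L^3_{t,x}$ can be dropped is the problem of
\emph{unconditional uniqueness}, introduced by Kato \cite{Kato95}. For data in
$H^s$ with $s>0$ there are many positive results
\cite{FT,HanFang,LuoZheng}. They start from the Sobolev embedding, which gives
nothing at $s=0$, and the case of \eqref{eq:main} is among those listed as open
by Han and Fang \cite[Section~1]{HanFang}. Tao \cite{Tao} tentatively
conjectured that mass-critical solutions in $C_tL^2_x$ are unique for $d\ge4$,
and he proved this for radial solutions when $d\ge5$
\cite[Theorem~1.27]{Tao}. His paper is written for the focusing equation, but he
notes that the arguments apply to other gauge-invariant nonlinearities of the
same growth. He left the radial problem in dimension four open, expecting that
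a refinement of the method would cover it.

We settle the radial problem in dimension four. No method that ignores the sign
of the nonlinearity can prove uniqueness there, because the focusing equation
has a standing wave in $L^2\setminus L^3$. For the defocusing sign we show that
uniqueness holds, even among solutions that are only weakly continuous.

\paragraph{Notion of solution.}
We write $x=r\omega$ with $\omega\in S^3$, and
\[
 \|f\|_{L^a_rL^b_\omega}:=\Bigl(\int_0^\infty
 \|f(r\,\cdot)\|_{L^b(S^3)}^a\,r^3\,dr\Bigr)^{1/a},
 \qquad Z_p:=L^1_rL^p_\omega .
\]
On radial functions this norm is a constant multiple of the $L^a(\R^4)$ norm.

\begin{definition}\label{def:sol}
Let $I$ be an interval. A \emph{weak solution} is a function $u$ that belongs to
$L^\infty(J;L^2(\R^4))$ for every compact interval $J\subset I$ and satisfies
\eqref{eq:main} in distributions in the interior of $I\times\R^4$. It is a
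\emph{Strichartz solution} if also $u\in L^3(J\times\R^4)$ for all such $J$.
\end{definition}

Since $L^1(\R^4)\subset H^{-3}$, a weak solution has a representative that is
locally Lipschitz into $H^{-3}$ and weakly continuous into $L^2$. We always use
this representative. For all $a,t\in I$ it satisfies
\begin{equation}\label{eq:duhamel}
 u(t)=e^{i(t-a)\Delta}u(a)-i\int_a^te^{i(t-s)\Delta}(|u|u)(s)\,ds
 \qquad\text{in }H^{-3}.
\end{equation}
We use the theory of \cite{CW,Dodson} (see also \cite[Section~4.7]{Caz}) in the
following form. For each $f\in L^2$ there is a solution
$S(\cdot)f\in C(\R;L^2)\cap L^3(\R\times\R^4)$ with $S(0)f=f$. The map
$(t,f)\mapsto S(t)f$ is continuous from $\R\times L^2$ to $L^2$, and every
Strichartz solution satisfies $u(t)=S(t-s)u(s)$ for all $s,t\in I$.

\subsection{Main results}

\begin{theorem}[Uniqueness of weak solutions]\label{thm:main}
Let $u$ be a weak solution of \eqref{eq:main} on $I$, and assume that
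\begin{equation}\label{eq:ang}
 u\in L^\infty(I;L^2_rL^q_\omega)\qquad\text{for some }q>2 .
\end{equation}
Then $u(t)=S(t-s)u(s)$ for all $s,t\in I$. In particular, every radial weak
solution is a Strichartz solution, conserves mass, and is determined by its
value at one time.
\end{theorem}

Condition \eqref{eq:ang} has the same scaling as the mass, and for $q=2$ it
says only that the mass is bounded. It is satisfied by the solution whenever the
datum has some angular regularity.

\begin{corollary}[Unconditional well-posedness]\label{cor:wp}
Let $0<\sigma<1$ and $X^\sigma:=L^2(r^3dr;H^\sigma(S^3))$. For every
$f\in X^\sigma$ the solution $S(\cdot)f$ belongs to
$C(\R;X^\sigma)\cap L^\infty(\R;X^\sigma)$. On any interval $I\ni0$ it is the
only weak solution in $L^\infty(I;X^\sigma)$ with $u(0)=f$.
\end{corollary}

\begin{remark}[The radial problem in dimension four]\label{rem:sign}
For the focusing equation $iu_t+\Delta u=-|u|u$ there are radial solutions
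$e^{it}Q$ with $Q\in L^2\setminus L^3$ of arbitrarily small mass. The local
Strichartz solution with datum $Q$ is then a second radial solution in
$C_tL^2_x$. Thus the question left open in \cite{Tao} has a positive answer for
the defocusing sign and a negative one for the focusing sign. We do not claim
the negative half as new. Singular profiles of this kind are classical
\cite{Aviles,JPY}, and Ni and Sacks \cite{NiSacks} used them in the same way for
the heat equation. A short construction is included in
Appendix~\ref{app:Q}.
\end{remark}

Theorem~\ref{thm:main} rests on a linear estimate. For a function $G(t,x)$ that
vanishes outside a bounded time interval, put
\begin{align*}
 \cD G(t)&:=-i\int_{-\infty}^te^{i(t-s)\Delta}G(s)\,ds,&
 \psi_G&:=\int_\R e^{-is\Delta}G(s)\,ds,\\
 \cW G(t)&:=-i\int_{-\infty}^te^{-(t-s)}e^{i(t-s)\Delta}G(s)\,ds,&
 \cH G(t)&:=-\int_{-\infty}^te^{-(t-s)}e^{(t-s)\Delta}G(s)\,ds .
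\end{align*}
If $G\in L^1_{t,x}$, these integrals converge in $H^{-3}$. The number
$\|\psi_G\|_2^2\in[0,\infty]$ is the mass of $\cD G$ after the source has been
switched off.

\begin{theorem}[Comparison with the heat potential]\label{thm:comp}
Let $1<p<2$. Suppose that $G\in L^2(\R;Z_p)$ vanishes outside a bounded time
interval and that $\psi_G\in L^2(\R^4)$. Then
\begin{equation}\label{eq:comp}
 \|\cW G-\cH G\|_{L^2(\R\times\R^4)}^2
 \le\tfrac12\|\psi_G\|_2^2+C_p\|G\|_{L^2_tZ_p}^2 ,
\end{equation}
where $C_p$ depends only on $p$.
\end{theorem}

\begin{remark}[The cancellation]\label{rem:cancel}
Neither potential satisfies \eqref{eq:comp} by itself. Let
$G_\varepsilon=a(t)e^{\varepsilon\Delta}\delta_0$ with
$0\ne a\in C_c^\infty(\R)$. The right-hand side of \eqref{eq:comp} stays bounded
as $\varepsilon\downarrow0$, while $\|\cH G_\varepsilon\|_2^2$ grows like
$\log(1/\varepsilon)$ by Plancherel's theorem.
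\end{remark}

\subsection{Ideas of the proofs}

The role of the sign can be read off from stationary singularities. If
$u=r^{-2}a(s)$ with $s=\log(1/r)$, the equation $\Delta u=\pm|u|u$ becomes
$a''+2a'=\pm|a|a$. Constants form a neutral mode of the linear part, and along
this mode
\[
 a'\approx\pm\tfrac12|a|a .
\]
The mass near the origin is a multiple of $\int^\infty|a|^2ds$. With the focusing
sign there is an orbit $a\sim2/s$, which has finite mass. With the defocusing
sign $|a|$ increases, and no such orbit exists. For elliptic and parabolic
equations Kato's inequality \cite{Kato72} turns this into a proof. It is not
available for the Schr\"odinger operator, and Theorem~\ref{thm:comp} takes its
place.

We let $G$ be the part of $|u|u$ where $|u|$ exceeds a large level, rescaled to
be $1$, and we write
\[
 \cD G=\cH G+(\cW G-\cH G)+(\cD G-\cW G).
\]
Near a time at which $u$ is continuous in $L^2$, the equation shows that $G$
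radiates little mass. The second term is then small in $L^2_{t,x}$, and the
third is small in $L^3_{t,x}$. So $u$ is close to $\cH G$ on the support of $G$.
On the other hand, Kato's inequality says that $\cH G$ cannot, on average, point
in the direction of $G=|u|u$. This forces $G$ to be small, and yields an $L^3$
bound for the rest of $u$ that does not depend on the level. A Baire category
argument then removes the assumption of continuity.

To prove Theorem~\ref{thm:comp} we compute the kernel of the quadratic form
$\|\cW G-\cH G\|_2^2-\frac12\|\psi_G\|_2^2$. It has size $1/|t|$, which just
fails to be integrable. Where $|x|^2\ll|t|$ the even part of this singularity
cancels and a Hilbert transform remains. Elsewhere we use oscillation, either
in the angle or in time.

\paragraph{Organization of the paper.}
Section~\ref{sec:linear} proves Theorem~\ref{thm:comp}, and
Section~\ref{sec:nonlinear} proves Theorem~\ref{thm:main} and
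Corollary~\ref{cor:wp}. Section~\ref{sec:remarks} discusses related results and
the case $q=2$, which we do not settle. Two auxiliary lemmas and the focusing
profile are in the appendix.

\section{Schr\"odinger and heat potentials of an integrable source}\label{sec:linear}

\subsection{Reductions and notation}

In this section implicit constants depend only on $p$. We put
\[
 \gamma:=1-\frac1p\in\Bigl(0,\frac12\Bigr),\qquad
 \kappa(t):=\min\{t^{\gamma-1},t^{-2}\}\quad(t>0).
\]
The function $\kappa$ is decreasing and integrable. We denote by $\cM$ the
Hardy--Littlewood maximal operator in $t$. For $n\in\Z$, $P_n$ is the Poisson
average in $t$ with multiplier $e^{-4^n|\tau|}$, so that $|P_nf|\lesssim\cM f$.

Convolution with a radial probability density $k$ is a contraction of $Z_p$.
Indeed, by Schur's test the kernel $k(r\omega-\rho\omega')$ acts on $L^p(S^3)$
with norm at most $\int_{S^3}k(r\omega-\rho\omega')\,d\omega$, and the integral
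of this number against $r^3dr$ is $1$. Since $e^{\varepsilon\Delta}$ commutes
with all our operators and maps $L^1$ into $L^2$, it suffices to prove
\eqref{eq:comp} for $G\in L^2_t(Z_p\cap L^2)$. For a fixed time support,
$\cW G$, $\cH G$ and $\psi_G$ depend continuously in $L^2$ on $G\in L^2_{t,x}$.
We may therefore assume as well that $G$ is supported in finitely many of the
shells
\[
 A_j:=\{2^{j-1}<|x|\le2^j\},\qquad j\in\Z .
\]
Set
\[
 G_j:=G\one_{A_j},\qquad g_j(t):=\int G_j(t,x)\,dx,\qquad
 m_j(t):=\|G_j(t)\|_{Z_p},\qquad m:=\sum_jm_j .
\]
Then $|g_j|\lesssim m_j$, $\|m\|_2=\|G\|_{L^2_tZ_p}$, and
\begin{equation}\label{eq:l2}
 \sum_k\|m_{k-d}\|_2\|m_k\|_2\le\sum_k\|m_k\|_2^2\le\|m\|_2^2
 \qquad(d\in\Z).
\end{equation}
For a kernel $K(t,x,y)$, $t>0$, we write
\[
 \cB[K]:=\iint_{s<s'}\Bigl(\iint K(s'-s,x,y)\,G(s,x)\overline{G(s',y)}
 \,dx\,dy\Bigr)ds\,ds' .
\]

\subsection{The kernel of the difference}

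For $\re\zeta\ge0$, $\zeta\ne0$, let
$E(\zeta,x):=4|x|^{-2}(1-e^{-|x|^2/(4\zeta)})$. The inequalities
$|1-e^{-z}|\le\min\{|z|,2\}$ and $|1-e^{-z}-z|\le|z|^2/2$, valid for
$\re z\ge0$, give
\begin{equation}\label{eq:E}
 |E(\zeta,x)|\lesssim\frac1{|\zeta|+|x|^2},\qquad
 \Bigl|E(\zeta,x)-\frac1\zeta\Bigr|\lesssim\frac{|x|^2}{|\zeta|^2}.
\end{equation}
Fix a smooth nonincreasing function $\vartheta$ on $(0,\infty)$ that equals $1$
on $(0,1]$ and $0$ on $[2,\infty)$.

\begin{lemma}[The kernel]\label{lem:kernel}
We have
$\|\cW G-\cH G\|_2^2-\frac12\|\psi_G\|_2^2=(8\pi^2)^{-1}\re\cB[K]$, where
\[
 K(t,x,y)=\vartheta(t)K_*(t,x-y)+O(\kappa(t)),\qquad
 K_*(t,x):=\frac{e^{i|x|^2/(4t)}}{2t}-\frac{1+i}2E(it,x)+\frac i2E(t,x).
\]
Moreover,
\begin{equation}\label{eq:odd}
 K_*(t,x)=\frac it+O\Bigl(\frac{|x|^2}{t^2}\Bigr).
\end{equation}
\end{lemma}

\begin{proof}
We have $(\cW-\cH)G(t)=\int_{s<t}k(t-s)G(s)\,ds$ with
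$k(t):=e^{-t}(e^{t\Delta}-ie^{it\Delta})$. Expanding both squares gives
\[
 \|\cW G-\cH G\|_2^2-\tfrac12\|\psi_G\|_2^2
 =2\re\iint_{s<s'}\langle\Gamma(s'-s)G(s),G(s')\rangle\,ds\,ds',
\]
where
\begin{align*}
 \Gamma(t)&:=\int_0^\infty k(\sigma)^*k(\sigma+t)\,d\sigma-\tfrac12e^{it\Delta}\\
 &=\frac{e^{-t}-1}2\,e^{it\Delta}
 +e^{-t}\int_0^\infty e^{-2\sigma}\Bigl[-ie^{(it+(1+i)\sigma)\Delta}
 +ie^{(t+(1-i)\sigma)\Delta}+e^{(t+2\sigma)\Delta}\Bigr]d\sigma .
\end{align*}
Let $K$ be $16\pi^2$ times the kernel of $\Gamma$. In $\R^4$ the kernel of
$16\pi^2e^{\zeta\Delta}$ is
$\zeta^{-2}e^{-|x|^2/(4\zeta)}=-\partial_\zeta E(\zeta,x)$. The first term of
$\Gamma$ thus contributes $\frac12(1-e^{-t})t^{-2}e^{i|x|^2/(4t)}$. The three
terms in the bracket have the form $c\,e^{(\alpha t+\beta\sigma)\Delta}$ with
\[
 (c,\alpha,\beta)=(-i,i,1+i),\quad(i,1,1-i),\quad(1,1,2),
\]
and in each case $|\alpha t+\beta\sigma|\ge t+\sigma$. Integration by parts and
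\eqref{eq:E} give
\[
 -\int_0^\infty e^{-2\sigma}(\partial_\zeta E)(\alpha t+\beta\sigma,x)\,d\sigma
 =\frac{E(\alpha t,x)}\beta
 -\frac2\beta\int_0^\infty e^{-2\sigma}E(\alpha t+\beta\sigma,x)\,d\sigma
 =\frac{E(\alpha t,x)}\beta+O(t^{-1/2}).
\]
The three values of $c/\beta$ are $-\frac{1+i}2$, $\frac{i-1}2$ and $\frac12$.
Replacing the factors $(1-e^{-t})/t$ and $e^{-t}$ by $\vartheta(t)$ costs
$O(\min\{1,t^{-2}\})$, and the formula for $K$ follows. Finally, \eqref{eq:odd}
follows from \eqref{eq:E} and the identity
$\frac12-\frac{1+i}{2i}+\frac i2=i$.
\end{proof}

Let $\pi_h(t):=t/(t^2+h^2)$. For $x\in A_j$ and $y\in A_k$ put
$n:=\max\{j,k\}$ and $n^-:=\min\{n,0\}$, and define
\[
 K^{\rm osc}:=\vartheta(4^{-n^-}t)\,\frac{e^{i|x-y|^2/(4t)}}{2t},\qquad
 K^{\rm Hil}:=i\bigl(\pi_{4^j+4^k}(t)-\pi_{1+4^j+4^k}(t)\bigr),\qquad
 K^{\rm rem}:=K-K^{\rm osc}-K^{\rm Hil}.
\]

\subsection{The terms without oscillation}

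\begin{lemma}\label{lem:nonosc}
$|\cB[K^{\rm rem}]|+|\re\cB[K^{\rm Hil}]|\lesssim\|m\|_2^2$.
\end{lemma}

\begin{proof}
\textbf{Step 1: the remainder.} We claim that
\begin{equation}\label{eq:rem}
 |K^{\rm rem}(t,x,y)|\lesssim\kappa(t)+\frac{4^n}{t^2+16^n}
 +\frac{\one_{\{t\le2\cdot4^n\}}}{t+|x-y|^2}.
\end{equation}
Split $\vartheta(t)$ into $\vartheta(4^{-n^-}t)$ and
$\vartheta(t)-\vartheta(4^{-n^-}t)$. By \eqref{eq:E}, the first part times $K_*$
differs from $K^{\rm osc}$ by at most a multiple of the last term of
\eqref{eq:rem}. If $n\ge0$, the second part vanishes and
$|K^{\rm Hil}|\le(1+t^2)^{-1}$. If $n<0$, the second part is supported in
$t\ge4^n$, and by \eqref{eq:odd} its product with $K_*$ is
\[
 i\Bigl(\frac{1-\vartheta(4^{-n}t)}t-\frac{1-\vartheta(t)}t\Bigr)
 +O\Bigl(\frac{4^n}{t^2+16^n}\Bigr).
\]
For $h\le h'\le2h$ we have
$|t^{-1}(1-\vartheta(t/h))-\pi_{h'}(t)|\lesssim h/(t^2+h^2)$. Using this with
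$h=4^n$ and with $h=1$ proves \eqref{eq:rem}.

If $x=r\omega$ and $y=\rho\omega'$, then
$|x-y|\ge\frac12\max\{r,\rho\}|\omega-\omega'|$. Hence
\[
 (t+|x-y|^2)^{-1}\lesssim t^{\gamma-1}4^{-n\gamma}|\omega-\omega'|^{-2\gamma}.
\]
The last factor lies in $L^{p'}(S^3\times S^3)$, because $2\gamma p'=2<3$. So the
norm of $K^{\rm rem}(t,r\,\cdot,\rho\,\cdot)$ in $L^{p'}(S^3\times S^3)$ is
$O(\kappa_0(t)+\kappa_n(t))$, where $\kappa_n(t):=4^{-n}\kappa(4^{-n}|t|)$. We
apply H\"older's inequality in the angles and sum over the smaller of the two
indices. This gives
\[
 |\cB[K^{\rm rem}]|\lesssim\sum_n\int m_n\cdot\bigl((\kappa_0+\kappa_n)*m\bigr)\,dt
 \lesssim\int m\,\cM m\,dt\lesssim\|m\|_2^2 .
\]

\medskip
\textbf{Step 2: the Hilbert transform.} On $A_j\times A_k$ the kernel
$K^{\rm Hil}$ is a function $K_{jk}(t)$. It is purely imaginary, odd in $t$, and
symmetric in $j,k$. Therefore
\[
 2\re\cB[K^{\rm Hil}]=\sum_{j,k}\iint_{\R^2}K_{jk}(s'-s)\,g_j(s)
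 \overline{g_k(s')}\,ds\,ds'.
\]
Since $\widehat{\pi_h}(\tau)=-i\pi\sgn(\tau)e^{-h|\tau|}$, the Fourier transform
of $K_{jk}$ is $\pi\sgn(\tau)(1-e^{-|\tau|})e^{-4^j|\tau|}e^{-4^k|\tau|}$. By
Plancherel's theorem the sum is at most $\pi\|\sum_jP_jg_j\|_2^2$ in absolute
value. For $f\in L^2(\R)$,
\[
 \Bigl|\int f\sum_jP_jg_j\,dt\Bigr|\le\sum_j\int|P_jf|\,|g_j|\,dt
 \lesssim\int m\,\cM f\,dt\lesssim\|m\|_2\|f\|_2 .
\]
Thus $\|\sum_jP_jg_j\|_2\lesssim\|m\|_2$.
\end{proof}

\subsection{The oscillatory term}

Let $\chi(t):=\vartheta(t)-\vartheta(4t)$, extended by zero to $t\le0$. It is
supported in $[\frac14,2]$, and
$\vartheta(4^{-k^-}t)=\sum_{\ell\ge\max\{k,0\}}\chi(4^{\ell-k}t)$ for $t>0$.
Given $k\in\Z$ and $\ell\ge0$, we write
\[
 \lambda:=4^\ell,\qquad h:=4^{k-\ell},\qquad
 \mu_k(s):=\frac1h\int_s^{s+2h}m_k(s')\,ds',
\]
so that $\|\mu_k\|_2\le2\|m_k\|_2$. For $j\le k$ define
\[
 \Phi_{k\ell}(s,x):=\iint\frac{\chi((s'-s)/h)}{s'-s}\,
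 e^{\frac{i|x-y|^2}{4(s'-s)}}\,\overline{G_k(s',y)}\,dy\,ds',\qquad
 B_{jk\ell}:=\iint G_j\Phi_{k\ell}\,dx\,ds .
\]
Differentiation under the integral gives
\begin{equation}\label{eq:deriv}
 |\nabla_x\Phi_{k\ell}(s,x)|\lesssim\lambda2^{-k}\mu_k(s),\qquad
 |\partial_s\Phi_{k\ell}(s,x)|\lesssim\lambda^24^{-k}\mu_k(s)
 \qquad(|x|\le2^k).
\end{equation}
Part (b) of the next lemma is a $TT^*$ argument of the kind used by Stein and
Wainger \cite{SW}.

\begin{lemma}[Estimates at one scale]\label{lem:single}
Let $j\le k$ and $\ell\ge0$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $|B_{jk\ell}|\lesssim(\lambda2^{j-k})^{-2\gamma}\|m_j\|_2\|m_k\|_2$.
\item $\|\Phi_{k\ell}(\cdot,x)\|_{L^2(\R)}\lesssim\lambda^{-1/4}\|m_k\|_2$ for
each $x$ with $|x|\le2^{k-2}$.
\item $|B_{jk\ell}|\lesssim\lambda^{-\gamma/10}\|m_j\|_2\|m_k\|_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By the Funk--Hecke formula, the operator on $L^2(S^3)$ with kernel
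$e^{-iR\omega\cdot\omega'}$ acts on spherical harmonics of degree $n$ as
multiplication by $(2\pi)^2(-i)^nR^{-1}J_{n+1}(R)$. Since $|J_{n+1}|\le1$, its
norm is $O(R^{-1})$. Its norm from $L^1$ to $L^\infty$ is $1$, so its norm from
$L^p$ to $L^{p'}$ is $O(R^{-2\gamma})$. We apply this for fixed $s,s',r,\rho$,
with $R=r\rho/(2(s'-s))\asymp\lambda2^{j-k}$. It follows that
$|B_{jk\ell}|\lesssim(\lambda2^{j-k})^{-2\gamma}\int m_j\mu_k\,ds$.

(b) Expanding the square and substituting $s=h\sigma$, we get
\[
 \|\Phi_{k\ell}(\cdot,x)\|_2^2\le\frac1h\iint\!\!\iint|\mathcal I|\,
 |G_k(s_1,y_1)|\,|G_k(s_2,y_2)|\,dy_1\,dy_2\,ds_1\,ds_2,\qquad
 \mathcal I:=\int\frac{\chi(t_1)\chi(t_2)}{t_1t_2}\,e^{i\lambda\varphi(\sigma)}d\sigma .
\]
Here $t_i:=s_i/h-\sigma$, $\varphi:=a_1/t_1-a_2/t_2$, and
$a_i:=4^{-k-1}|x-y_i|^2\in[\frac1{64},1]$. The integral $\mathcal I$ vanishes
unless $\delta:=|s_1-s_2|/h\le2$. A direct computation gives
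\[
 \frac{t_2}2\varphi''-\varphi'=\frac{a_1(t_2-t_1)}{t_1^3}.
\]
Hence $\max\{|\varphi'|,|\varphi''|\}\ge c\delta$ on the interval where
$t_1,t_2\in[\frac14,2]$, with an absolute constant $c>0$. The function
$\varphi''$ is rational of bounded degree. We can therefore cut this interval
into a bounded number of pieces, on each of which either
$|\varphi''|\ge c\delta$, or $\varphi'$ is monotone and $|\varphi'|\ge c\delta$.
Van der Corput's lemma \cite[Chapter~VIII, \S1.2]{Stein} and the trivial bound
$|\mathcal I|\lesssim1$ give $|\mathcal I|\lesssim(\lambda\delta)^{-1/2}$. Now
(b) follows from Young's inequality.

(c) If $\lambda2^{j-k}\ge\frac14\lambda^{1/20}$, use (a). Otherwise
$2^j\le\lambda^{-19/20}2^{k-2}$. In that case the ball $\{|x|\le2^j\}$ contains
a $\lambda^{-21/20}2^k$-net $\{x_\nu\}$ with $O(\lambda^{2/5})$ points. By
\eqref{eq:deriv},
\[
 \sup_{x\in A_j}|\Phi_{k\ell}(s,x)|
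 \le\Bigl(\sum_\nu|\Phi_{k\ell}(s,x_\nu)|^2\Bigr)^{1/2}+C\lambda^{-1/20}\mu_k(s).
\]
By (b), the $L^2_s$ norm of the right-hand side is
$O(\lambda^{1/5-1/4}+\lambda^{-1/20})\|m_k\|_2$. This proves (c), since
$\gamma/10<1/20$.
\end{proof}

Part (c) cannot be summed over all $j\le k$. The innermost shells act together
as a point source, and we estimate them together.

\begin{lemma}[Summation over the shells]\label{lem:osc}
$|\cB[K^{\rm osc}]|\lesssim\|m\|_2^2$.
\end{lemma}

\begin{proof}
Replacing $G(s,x)$ by $\overline{G(-s,x)}$ exchanges the contributions of
$A_j\times A_k$ and $A_k\times A_j$. The terms with $j=k$ are absolutely
summable by Lemma~\ref{lem:single}(c). So it is enough to estimate the total
contribution of $j\le k$, which equals
$\frac12\sum_{\ell\ge0}\sum_{k\le\ell}\sum_{j\le k}B_{jk\ell}$. We show that for
each $\ell\ge0$
\begin{equation}\label{eq:fixedl}
 \Bigl|\sum_{k\le\ell}\sum_{j\le k}B_{jk\ell}\Bigr|
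 \lesssim(1+\ell)\,\lambda^{-\gamma/10}\|m\|_2^2 .
\end{equation}
This is summable in $\ell$. All sums over $k$ below are restricted to
$k\le\ell$.

\medskip
\textbf{Step 1: reduction to a point source.} The terms with
$k-4\ell\le j\le k$ satisfy \eqref{eq:fixedl} by Lemma~\ref{lem:single}(c) and
\eqref{eq:l2}. For $j<k-4\ell$, \eqref{eq:deriv} gives
\[
 \Bigl|B_{jk\ell}-\int g_j(s)\Phi_{k\ell}(s,0)\,ds\Bigr|
 \lesssim\lambda2^{j-k}\|m_j\|_2\|m_k\|_2 .
\]
By \eqref{eq:l2}, these errors add up to $O(\lambda^{-1}\|m\|_2^2)$.

\medskip
\textbf{Step 2: removing the mean of the kernel.} For $y\in A_k$ let
$c(y):=\int t^{-1}\chi(t/h)e^{i|y|^2/(4t)}dt$. The substitution $v=h/t$ and one
integration by parts give $|c(y)|\lesssim\lambda^{-1}$. Fix
$\varrho\in C_c^\infty((\frac14,2))$ with integral $1$. Write
$\Phi_{k\ell}(s,0)=b_k(s)+\tilde b_k(s)$, where
\[
 \tilde b_k(s):=\iint c(y)\,h^{-1}\varrho((s'-s)/h)\,\overline{G_k(s',y)}\,dy\,ds' .
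\]
Then $|\tilde b_k|\lesssim\lambda^{-1}\mu_k$, so the total contribution of the
$\tilde b_k$ is at most a multiple of
\[
 \lambda^{-1}\sum_k\int m\,\mu_k\,ds\lesssim\lambda^{-1}\sum_k\int m_k\,\cM m\,ds
 \lesssim\lambda^{-1}\|m\|_2^2 .
\]

\medskip
\textbf{Step 3: orthogonality in time.} By Lemma~\ref{lem:single}(b) and
\eqref{eq:deriv},
\[
 \|b_k\|_2\lesssim\lambda^{-1/4}\|m_k\|_2,\qquad
 4^k\|b_k'\|_2\lesssim\lambda^2\|m_k\|_2 .
\]
For each $y$, the kernel defining $b_k$ is $O(1/h)$, is supported in
$h/4\le s'-s\le2h$, and has integral zero in $s'-s$. Hence $b_k=d_k'$ with
$|d_k|\lesssim h\mu_k$, and so $4^{-k}\|d_k\|_2\lesssim\|m_k\|_2$.
Lemma~\ref{lem:max} applies with $\beta_k=C\lambda^{-1/4}\|m_k\|_2$ and
$\Lambda=2\lambda^3$. It gives
\[
 \Bigl|\sum_j\int g_j\sum_{k>j+4\ell}b_k\,ds\Bigr|
 \lesssim\int m\,\sup_n\Bigl|\sum_{k\ge n}b_k\Bigr|\,ds
 \lesssim(1+\ell)\lambda^{-1/4}\|m\|_2^2 .
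\]
This completes the proof of \eqref{eq:fixedl}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:comp}]
Only finitely many shells occur. The angular estimates in the proofs of
Lemmas~\ref{lem:nonosc} and~\ref{lem:single}(a) therefore show that the
integrals in $(s,s')$ converge absolutely for each of the three kernels. This
justifies the splitting of $\cB[K]$ and the expansion in $\ell$. The theorem
follows from Lemmas~\ref{lem:kernel}, \ref{lem:nonosc} and~\ref{lem:osc}.
\end{proof}

\section{From weak solutions to Strichartz solutions}\label{sec:nonlinear}

We use the Strichartz estimates \cite[Theorem~2.3.3]{Caz}
\begin{equation}\label{eq:str}
 \|e^{it\Delta}f\|_{L^3_{t,x}}\lesssim\|f\|_2,\qquad
 \|\cD G\|_{L^3_{t,x}}+\|\cD G\|_{L^\infty_tL^2_x}+\|\psi_G\|_2
 \lesssim\|G\|_{L^{3/2}_{t,x}} .
\end{equation}
In the next two lemmas $G\in L^2_tL^1_x$ vanishes outside a bounded time
interval. They need no angular integrability.

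\subsection{The radiating part and the heat potential}

\begin{lemma}[The radiating part]\label{lem:rad}
If $\psi_G\in L^2$, then
$\|\cD G-\cW G\|_{L^3_{t,x}}\lesssim\|\psi_G\|_2+\|G\|_{L^2_tL^1_x}$.
\end{lemma}

\begin{proof}
Write $(\cD-\cW)G(t)=e^{it\Delta}f(t)$, where
\[
 f(t):=-i\int\nu(t-s)e^{-is\Delta}G(s)\,ds,\qquad
 \nu(t):=(1-e^{-t})\one_{\{t>0\}} .
\]
We claim that for all $t_0<\dots<t_n$
\begin{equation}\label{eq:var}
 \sum_{j=1}^n\|f(t_j)-f(t_{j-1})\|_2^2\le2\|\psi_G\|_2^2+C\|G\|_{L^2_tL^1_x}^2 .
\end{equation}
After replacing $G$ by $e^{\varepsilon\Delta}G$ we may assume that
$G\in L^2_{t,x}$. We argue as in the IMS localization formula. The functions
$\chi_j(s):=\nu(t_j-s)-\nu(t_{j-1}-s)$ are nonnegative, with sum at most $1$.
Also $\sum_j|\chi_j'|\le2$ almost everywhere, since $\nu'$ has total variation
$2$. Put $\chi_0:=(2-\sum_{j\ge1}\chi_j^2)^{1/2}$. The vector
$\vec\chi:=(\chi_0,\dots,\chi_n)$ has length $\sqrt2$ and Lipschitz constant at
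most $4$. Hence
\[
 \vec\chi(s)\cdot\vec\chi(s')=2-\tfrac12|\vec\chi(s)-\vec\chi(s')|^2
 =2+O(\min\{1,|s-s'|^2\}).
\]
Since $\|e^{it\Delta}\|_{L^1\to L^\infty}\lesssim t^{-2}$, the left-hand side of
\eqref{eq:var} is at most
\[
 \iint\vec\chi(s)\cdot\vec\chi(s')\,
 \langle e^{-is\Delta}G(s),e^{-is'\Delta}G(s')\rangle\,ds\,ds'
 \le2\|\psi_G\|_2^2+C\iint\frac{\|G(s)\|_1\|G(s')\|_1}{1+|s-s'|^2}\,ds\,ds' .
\]
Young's inequality gives \eqref{eq:var}.

The function $f$ vanishes for large negative $t$. By \eqref{eq:var} it takes
values in $L^2$ and has one-sided limits there. It is continuous into $H^{-3}$,
and therefore also into $L^2$. Lemma~\ref{lem:var} finishes the proof.
\end{proof}

We put $\sgn z:=z/|z|$ for $z\ne0$, and $\sgn0:=0$.

\begin{lemma}[The heat potential]\label{lem:heat}
Let $\phi:=\cH G$. Then
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\re\iint G\,\overline{\sgn\phi}\,dx\,dt\le0$;
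\item $\iint\min\{|\phi|,1\}^3\,dx\,dt\lesssim\|G\|_{L^2_tL^1_x}^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) This is the parabolic form of Kato's inequality. Suppose first that
$G\in C_c^\infty$, and put $w:=(\varepsilon^2+|\phi|^2)^{1/2}$. Multiply
$\phi_t-\Delta\phi+\phi=-G$ by $\bar\phi/w$, take real parts and integrate. The
first term gives $\iint\partial_t(w-\varepsilon)=0$. The other two are
nonnegative, because
$\re\nabla\phi\cdot\nabla(\bar\phi/w)=(|\nabla\phi|^2-|\nabla w|^2)/w\ge0$. Thus
$\re\iint G\bar\phi/w\le0$. Since $\cH$ is bounded on $L^1_{t,x}$, this extends to
$G\in L^1_{t,x}$ by approximation and dominated convergence. Now let
$\varepsilon\downarrow0$.

(b) Fix $t$ and let $M$ be the value at $t$ of the maximal function of
$s\mapsto\|G(s)\|_1$. For $h>0$, the part of $\phi(t)$ coming from $t-s>h$ is
bounded pointwise by
\[
 C\int_{t-s>h}(t-s)^{-2}\|G(s)\|_1\,ds\le C_1M/h .
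\]
The remaining part has $L^1_x$ norm $O(hM)$. Taking $h=2C_1M/\sigma$, we find
$|\{x:|\phi(t,x)|>\sigma\}|\lesssim M^2/\sigma^2$. Integrate against
$3\sigma^2d\sigma$ over $(0,1)$, and then in $t$ using the maximal theorem.
\end{proof}

\subsection{Regularity near a time of continuity}

\begin{proposition}[Local regularity]\label{prop:local}
Let $u$ be a weak solution satisfying \eqref{eq:ang}. If $u:I\to L^2$ is
strongly continuous at $t_0\in I$, then $u\in L^3(J\times\R^4)$ for some
neighborhood $J$ of $t_0$ in $I$.
\end{proposition}

\begin{proof}
\textbf{Step 1: choice of the interval and of the level.} Let $N$ be the norm in
\eqref{eq:ang}, and define $p\in(1,\frac43]$ by $\frac1p=\frac34+\frac1{2q}$.
H\"older's inequality gives
\begin{equation}\label{eq:holder}
 \bigl\||f|^2\bigr\|_{Z_p}\le\|f\|_2^{3/2}\|f\|_{L^2_rL^q_\omega}^{1/2}.
\end{equation}
Let $\eta\in(0,1)$ be a small number depending only on $p$, to be fixed in
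Step~4. By continuity at $t_0$ and \eqref{eq:str}, there are a compact
neighborhood $J=[a,b]$ of $t_0$ in $I$ and $L_0>0$ such that
\begin{equation}\label{eq:small}
\begin{gathered}
 \|e^{i(t-a)\Delta}u(a)\|_{L^3(J\times\R^4)}\le\eta,\qquad
 \sup_{t\in J}\|e^{-it\Delta}u(t)-e^{-ia\Delta}u(a)\|_2\le\eta,\\
 N\sup_{t\in J}\|u(t)\one_{\{|u(t)|>L\}}\|_2\le\eta^2\qquad(L\ge L_0).
\end{gathered}
\end{equation}
For the last inequality, bound the norm by
$\|u(t)-u(t_0)\|_2+\|u(t_0)\one_{\{|u(t)|>L\}}\|_2$, and note that
$\{|u(t)|>L\}$ has measure $O(L^{-2})$ uniformly in $t$.

We shall prove that
\begin{equation}\label{eq:goal}
 \|u\one_{\{|u|\le L\}}\|_{L^3(J\times\R^4)}\le\eta^{1/2}
 \qquad\text{for every }L\ge L_0 .
\end{equation}
The proposition then follows by letting $L\to\infty$. The rescaling
$u\mapsto L^{-1}u(t/L,x/\sqrt L)$ preserves the equation and all the norms in
\eqref{eq:ang}, \eqref{eq:small} and \eqref{eq:goal}. No constant below depends
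on the length of $J$, so we may assume that $L=1$.

For $T\in J$ let $\Omega_T$ and $\Omega_T'$ be the subsets of
$[a,T]\times\R^4$ where $|u|>1$ and $|u|\le1$, respectively. Put
\[
 X(T):=\|u\|_{L^2(\Omega_T)},\qquad Y(T):=\|u\|_{L^3(\Omega_T')} .
\]
Since $u\in L^\infty_tL^2_x$, both functions are finite and continuous, and they
vanish at $T=a$. Fix $T$ such that
\begin{equation}\label{eq:boot}
 X(T)\le1,\qquad Y(T)\le\eta^{1/2}.
\end{equation}

\medskip
\textbf{Step 2: decomposition of the solution.} Let $G:=|u|u\one_{\Omega_T}$ and
$G':=|u|u\one_{\Omega_T'}$. By \eqref{eq:holder}, \eqref{eq:small} and
\eqref{eq:boot},
\[
 \|G\|_{L^2_tZ_p}\le\eta X\le\eta,\qquad\|G'\|_{L^{3/2}_{t,x}}=Y^2\le\eta .
\]
By \eqref{eq:duhamel},
$\psi_G=i\bigl(e^{-iT\Delta}u(T)-e^{-ia\Delta}u(a)\bigr)-\psi_{G'}$. Hence
$\psi_G\in L^2$ and $\|\psi_G\|_2\lesssim\eta$. On $[a,T]\times\R^4$ we have
$u=\phi+v+z$, where
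\[
 \phi:=\cH G,\qquad v:=\cW G-\cH G,\qquad
 z:=e^{i(t-a)\Delta}u(a)+\cD G'+(\cD G-\cW G).
\]
Theorem~\ref{thm:comp}, Lemmas~\ref{lem:rad} and~\ref{lem:heat}(b), and
\eqref{eq:str} give, on this set,
\begin{equation}\label{eq:pieces}
 \|v\|_2\lesssim\eta,\qquad\|z\|_3\lesssim\eta,\qquad
 \|\min\{|\phi|,1\}\|_3\lesssim\eta^{2/3}.
\end{equation}

\medskip
\textbf{Step 3: the large values.} This is where the sign of the nonlinearity
enters. Pointwise,
\[
 \re\bigl(u\,\overline{\sgn\phi}\bigr)\ge|\phi|-|u-\phi|\ge|u|-2|u-\phi| .
\]
Multiply by $|u|$ and integrate over $\Omega_T$. The integral of the left-hand
side is nonpositive by Lemma~\ref{lem:heat}(a). Therefore
\[
 X^2\le2\iint_{\Omega_T}|u|\,(|v|+|z|)
 \le2X\|v\|_2+2\|u\|_{L^{3/2}(\Omega_T)}\|z\|_3 .
\]
Since $|u|>1$ on $\Omega_T$, we have
$\|u\|_{L^{3/2}(\Omega_T)}\le X^{4/3}\le X$. Thus \eqref{eq:pieces} gives
$X\le C\eta$.

\medskip
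\textbf{Step 4: the small values.} On $\Omega_T'$ we have
$|u|\le\min\{|\phi|,1\}+\min\{|v|,1\}+|z|$. Since $\min\{|v|,1\}^3\le|v|^2$,
\eqref{eq:pieces} gives $Y\le C\eta^{2/3}$. The constants depend only on $p$.
Choose $\eta$ so small that $C\eta\le\frac12$ and
$C\eta^{2/3}\le\frac12\eta^{1/2}$. Then \eqref{eq:boot} implies the same bounds
with an extra factor $\frac12$. By continuity \eqref{eq:boot} holds for $T=b$,
which proves \eqref{eq:goal}.
\end{proof}

\subsection{Proof of the uniqueness theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $I$ is compact; a radial weak solution then satisfies
\eqref{eq:ang} automatically. Let $\Sigma$ be the closed set of those $t\in I$
that have no neighborhood $J$ in $I$ with $u\in L^3(J\times\R^4)$. We must show
that $\Sigma$ is empty.

On each component $J$ of $I\setminus\Sigma$, $u$ is a Strichartz solution, so
\begin{equation}\label{eq:flow}
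 u(t)=S(t-s)u(s)
\end{equation}
for $s,t\in J$. The flow $S$ is global and $u$ is weakly continuous, so
\eqref{eq:flow} extends to $t\in\overline J$. By the group property it holds
for all $s,t\in\overline J$.

Suppose that $\Sigma\ne\emptyset$. The function $t\mapsto\|u(t)\|_2$ is bounded
and lower semicontinuous. By Baire's theorem, its restriction to $\Sigma$ is
continuous at some $t_0\in\Sigma$. Together with weak continuity, this gives
$u(s)\to u(t_0)$ in $L^2$ as $s\to t_0$ within $\Sigma$. For
$t\in I\setminus\Sigma$, let $s(t)$ be the point of $\Sigma$ closest to $t$ on
the segment joining $t_0$ to $t$. Then $s(t)\to t_0$ as $t\to t_0$, and
\eqref{eq:flow} gives
\[
 u(t)=S(t-s(t))\,u(s(t))\longrightarrow u(t_0)\qquad\text{in }L^2 .
\]
Thus $u$ is strongly continuous at $t_0$. Proposition~\ref{prop:local} gives
$t_0\notin\Sigma$, a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:wp}]
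The Sobolev inequality on $S^3$ gives $X^\sigma\subset L^2_rL^q_\omega$ with
$q=6/(3-2\sigma)>2$, so uniqueness follows from Theorem~\ref{thm:main}. For the
regularity of $u:=S(\cdot)f$ we use the standard equivalence
\[
 \|f\|_{X^\sigma}^2\asymp\|f\|_2^2
 +\int_{SO(4)}\frac{\|f\circ R-f\|_2^2}{|R-\mathrm{Id}|^{6+2\sigma}}\,dR .
\]
The function $u\circ R$ is a Strichartz solution with the same $L^3$ norm as $u$
on every time interval. Divide $\R$ into finitely many intervals on which this
norm is small, and apply \eqref{eq:str} to $u\circ R-u$ on each of them. We
obtain $\sup_t\|u(t)\circ R-u(t)\|_2\le C_u\|f\circ R-f\|_2$, with $C_u$
independent of $R$. Hence $u$ is bounded in $X^\sigma$, and it is continuous by
dominated convergence.
\end{proof}

\section{Further remarks and comparison with earlier work}\label{sec:remarks}

\subsection{Unconditional uniqueness at critical regularity}

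Table~\ref{tab:comp} lists the closest results. The first three do not depend
on the sign of the nonlinearity, and Remark~\ref{rem:sign} shows that this
cannot be so for \eqref{eq:main}.

\begin{table}[htbp]
\centering
\small
\begin{tabular}{@{}llll@{}}
\toprule
Work & Dimension and power & Uniqueness class & Sign\\
\midrule
Han--Fang \cite{HanFang} & $d=4$, $\alpha=2/(2-s)$ &
 $C_t\dot H^s$, $1/3<s<1$ & both\\
Luo--Zheng \cite{LuoZheng} & $d=3$, $\alpha=2$ & $C_t\dot H^{1/2}$ & both\\
Tao \cite{Tao} & $d\ge5$, $\alpha=4/d$ & $C_tL^2$, radial & both\\
\midrule
Theorem~\ref{thm:main} & $d=4$, $\alpha=1$ &
 $L^\infty_tL^2_rL^q_\omega$, $q>2$ & defocusing\\
\bottomrule
\end{tabular}
\medskip
\caption{Unconditional uniqueness for $iu_t+\Delta u=\pm|u|^\alpha u$ in
scale-invariant spaces on $\R^d$.}
\label{tab:comp}
\end{table}

In \cite{LuoZheng} the nonlinearity is also at the $L^1$ threshold, but the half
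derivative provides a refined Sobolev inequality that closes the estimates. No
such gain is available in $L^2$. For the defocusing energy-critical equation,
uniqueness of weak solutions is the subject of the recent paper of Chen, Holmer
and Shen \cite{CHS}.

\subsection{Related estimates}

The exponent $2=d/(d-2)$ is the one at which isolated singularities of
$\Delta u=|u|^{p-1}u$ become removable, by the theorem of Brezis and V\'eron
\cite{BV}. Theorem~\ref{thm:main} can be viewed as a dispersive counterpart of
that result. Goldberg \cite{Goldberg} showed that the Helmholtz equation has an
$L^2$ solution for certain $L^p$ sources whose Fourier transform vanishes on the
unit sphere. The hypothesis on $\psi_G$, which controls the Fourier transform of
$G$ on the paraboloid, plays the same role in Theorem~\ref{thm:comp}. Here it is
not sufficient by itself, and the heat potential must be subtracted. Angular
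regularity has been used before to repair endpoint estimates, for instance by
Machihara, Nakamura, Nakanishi and Ozawa \cite{MNNO}.

\subsection{Scope of the result}

We do not know whether Theorem~\ref{thm:main} holds for $q=2$, that is, for all
weak solutions. In particular, \eqref{eq:ang} is a hypothesis on the solution
and not only on its datum.

The present proof cannot reach $q=2$, because \eqref{eq:comp} is false for
$p=1$. To see this, take $G_\varepsilon$ as in Remark~\ref{rem:cancel}. By
Theorem~\ref{thm:comp}, $\|\cW G_\varepsilon\|_2\to\infty$ as
$\varepsilon\downarrow0$. A Galilean boost of $G_\varepsilon$ leaves
$\|\cW G\|_2$, $\|\psi_G\|_2$ and $\|G\|_{L^2_tL^1_x}$ unchanged. For fixed
$\varepsilon$, however, $\|\cH G\|_2\to0$ as the velocity tends to infinity. A
proof without angular hypotheses would have to treat singularities moving at all
velocities at once.

\appendix
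\section{Auxiliary results}

\subsection{A maximal inequality}

The following is a standard Littlewood--Paley argument. We include it to record
the dependence on $\Lambda$.

\begin{lemma}\label{lem:max}
Let $\Lambda\ge2$. Suppose that finitely many functions $b_k=d_k'$ on $\R$
satisfy
\[
 \|b_k\|_2\le\beta_k,\qquad4^k\|b_k'\|_2\le\Lambda\beta_k,\qquad
 4^{-k}\|d_k\|_2\le\Lambda\beta_k .
\]
Then $\bigl\|\sup_n|\sum_{k\ge n}b_k|\bigr\|_2\lesssim
(\log\Lambda)\,\|\beta\|_{\ell^2}$.
\end{lemma}

\begin{proof}
Put $w_i:=\min\{1,\Lambda^24^{-|i|}\}$, so that
$\sum_{i\in\Z}w_i\lesssim\log\Lambda$. For $k\ge j$ we have
$\langle b_k,b_j\rangle=-\langle b_k',d_j\rangle$, and hence
$|\langle b_k,b_j\rangle|\le w_{k-j}\beta_k\beta_j$. Thus $b:=\sum_kb_k$
satisfies $\|b\|_2^2\lesssim(\log\Lambda)\|\beta\|_{\ell^2}^2$. Write
\[
 \sum_{k\ge n}b_k=P_nb+r_n,\qquad
 r_n:=\sum_{k\ge n}(1-P_n)b_k-\sum_{k<n}P_nb_k .
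\]
For $x>0$ we have $1-e^{-x}\le\min\{1,x\}$ and $e^{-x}\le\min\{1,1/x\}$. By
Plancherel's theorem, $\|r_n\|_2\le\sum_kw_{k-n}\beta_k$. Finally,
\[
 \sup_n\Bigl|\sum_{k\ge n}b_k\Bigr|\lesssim\cM b+\Bigl(\sum_n|r_n|^2\Bigr)^{1/2},
\]
and the lemma follows from the maximal theorem and Young's inequality.
\end{proof}

\subsection{Finite quadratic variation}

The next lemma is a case of the embedding $V^2\subset U^3$ of Koch and Tataru
\cite{KT}.

\begin{lemma}\label{lem:var}
Let $f\in C(\R;L^2)$ vanish for $t\le t_*$, and suppose that
$\sum_j\|f(t_j)-f(t_{j-1})\|_2^2\le V^2$ for all increasing finite sequences
$(t_j)$. Then $\|e^{it\Delta}f(t)\|_{L^3_{t,x}}\lesssim V$.
\end{lemma}

\begin{proof}
Assume that $V=1$. For $n\ge0$ let $t_0:=t_*$, and let $t_{j+1}$ be the first
time after $t_j$ at which $\|f(t)-f(t_j)\|_2=2^{-n}$, or $+\infty$ if there is
none. At most $4^n$ of the times $t_1,t_2,\dots$ are finite. Let $f_n:=f(t_j)$ on
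$[t_j,t_{j+1})$ and $f_n:=0$ before $t_*$, and put $f_{-1}:=0$. Then $f_n\to f$
uniformly. The function $f_n-f_{n-1}$ is constant on each of $O(4^n)$ intervals,
with $L^2$ norm $O(2^{-n})$. By \eqref{eq:str},
$\|e^{it\Delta}(f_n-f_{n-1})\|_3^3\lesssim4^n2^{-3n}$. Take cube roots and sum
over $n$.
\end{proof}

\subsection{The focusing standing wave}\label{app:Q}

We verify the assertion of Remark~\ref{rem:sign}. Let $g(r):=rK_1(r)$, where
$K_1$ is the modified Bessel function. Then $g$ is positive, decreasing and
exponentially decaying, with $g\to1$ and $rg'\to0$ as $r\downarrow0$. The
function $g/r^2$ solves $\Delta w=w$ in $\R^4\setminus\{0\}$. Hence $Q:=gb/r^2$
solves $\Delta Q-Q+Q^2=0$ there if and only if $(g^2b'/r)'=-g^3b^2/r^3$.

Fix $0<\mu\le\frac12$ and consider
\begin{equation}\label{eq:b}
 rb'(r)=\frac{r^2}{g(r)^2}\int_r^\infty\frac{g(\rho)^3b(\rho)^2}{\rho^3}\,d\rho,
 \qquad b(\infty)=\mu .
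\end{equation}
For $|b|\le1$ the right-hand side is at most $g(r)$, and it is
$g(r)$-Lipschitz in $b$ for the supremum norm. Since $g(r)/r$ is integrable at
infinity, the contraction principle gives a solution for large $r$.

Continue this solution to the left, and let $(r_0,\infty)$ be the maximal
interval on which it exists with $b>0$ and $rb'<b$. On this interval $b$ is
increasing, $b\le\mu$, and $b(\rho)\le\rho b(r)/r$ for $\rho\ge r$. Inserting
these bounds in \eqref{eq:b} gives $0<rb'\le b/2$. So $b/\sqrt r$ is
nonincreasing. It follows that $r_0=0$ and that $b\ge c_\mu\sqrt r$ for
$r\le1$. For $r\le1$, restricting the integral in \eqref{eq:b} to $(r,2r)$ gives
$rb'\ge cb^2$ with an absolute constant $c>0$. Therefore
\[
 c_\mu\sqrt r\le b(r)\le\frac1{\mu^{-1}+c\log(1/r)}\qquad(0<r\le1).
\]
Thus $Q\in L^2\setminus L^3$, and $\|Q\|_2\to0$ as $\mu\downarrow0$. Finally
$r^3(|Q'|+Q)\to0$ as $r\downarrow0$, so Green's formula shows that
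$\Delta Q-Q+Q^2=0$ in distributions on all of $\R^4$. Hence $e^{it}Q$ solves the
focusing equation and is not in $L^3_{t,x}$ on any time interval.

\end{document}
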